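\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\title{Near-optimal bounds for the persistence of doubling in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

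\begin{abstract}
Breuillard and Tointon showed that if one large ball in a Cayley graph has doubling at most $K$, then the doubling of every larger ball is bounded in terms of $K$ alone. Their bound is ineffective. We prove the bound $\exp(O(\log^2K\log\log K))$, and show that it cannot be lowered to $\exp(o(\log^2K))$. More generally, we bound the growth between any two larger scales by a polynomial of optimal degree. The proof combines a ball-box theorem with explicit constants, a Brunn--Minkowski inequality, and a dilation argument in a torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a finite subset of a group. We assume that $S$ is \emph{symmetric}, meaning that $1\in S=S^{-1}$. The set $S^n$ of products of $n$ elements of $S$ is then a ball in the Cayley graph of $\langle S\rangle$. For real $t\ge0$ we put $S^t=S^{\lfloor t\rfloor}$.

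Breuillard and Tointon \cite[Theorem 1.1]{bt} proved that for each $K$ there are $n_0$ and $\theta$ such that, for $n\ge n_0$,
\begin{equation}\label{eq:bt}
|S^{2n+1}|\le K|S^n|\quad\Longrightarrow\quad|S^{cm}|\le\theta^c|S^m|\ \text{ for all }m\ge n\text{ and }c\in\N.
\end{equation}
Tao \cite{tao.growth} obtained this independently. Both proofs rest on the structure theorem for approximate groups of Breuillard, Green and Tao \cite{bgt}, and neither bounds $\theta$. In this paper we determine $\log\theta$ to within a factor of $\log\log K$, and we find the exact order of growth in $c$. Given $K\ge2$, we write throughout
\[
d=\lfloor\log_2K\rfloor,\qquad Q=1+\tfrac12d(d-1).
\]

\begin{theorem}[Persistence of doubling]\label{thm:main}
There is an absolute constant $C$, and for every $K\ge2$ there is $n_0(K)$, such that the following holds. Let $S$ be a finite symmetric subset of a group, and suppose that
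\begin{equation}\label{eq:doubling}
|S^{2n}|\le K|S^n|
\end{equation}
for some $n\ge n_0(K)$. Then for every integer $m\ge n$ and every real $c\ge1$,
\[
|S^{cm}|\le(2d)^{Cd^2}\,c^Q\,|S^m|.
\]
\end{theorem}

The exponent $Q$ is best possible for every $K$. Moreover, since $Q\ge d^2/4$, the whole bound is best possible up to multiplying $c$ by a fixed power of $2d$. Both statements follow from our second result.

\begin{prop}[Sharpness]\label{prop:sharp}
For every $K\ge2$ and $n\in\N$ there is a finite symmetric set $S$ satisfying \eqref{eq:doubling} such that $\limsup_{m\to\infty}|S^{cm}|/|S^m|\ge c^Q$ for every $c\in\N$. If $n$ is large in terms of $K$, we may also require that $|S^{2n+1}|\le2K|S^n|$.
\end{prop}

Let $\theta(K)$ be the infimum of those $\theta$ for which \eqref{eq:bt} holds with some threshold $n_0$.

\begin{corollary}[The size of $\theta(K)$]\label{cor:theta}
There are absolute constants $c_1,C_1>0$ such that, for $K\ge4$,
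\[
\exp(c_1\log^2K)\le\theta(K)\le\exp(C_1\log^2K\log\log K).
\]
\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{thm:main} and the inequality $c\le2^c$. For the lower bound, apply Proposition \ref{prop:sharp} with $K/2$ in place of $K$ and with $c=2$.
\end{proof}

We have not been able to decide whether the factor $\log\log K$ is necessary.

\bigskip

The closest earlier work is due to Tessera and Tointon. In \cite{tt.tripling} they showed that the hypothesis of \eqref{eq:bt} can be weakened to \eqref{eq:doubling}, by proving that \eqref{eq:doubling} implies $|S^{3n}|\le\exp\exp(O(K^2))|S^n|$ when $n\ge2K^2$. In \cite{tt.balls} they described all larger balls under the hypothesis $|S^n|\le\eps n^{D+1}|S|$. They obtained the sharp bound $D$ on the dimension of the nilpotent Lie groups that arise, and hence the bound $1+\frac12D(D-1)$ on the growth degree. Their multiplicative constants are computable in principle. The main point of Theorem \ref{thm:main} is the size of the multiplicative constant. In the continuous setting, Eldredge, Gordina and Saloff-Coste \cite{egs} proved that the left-invariant sub-Riemannian metrics on a nilpotent Lie group are uniformly doubling.

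\begin{remark*}
Quantitative versions of the structure theorem have recently appeared in \cite{quant} and been announced by Jing and Tran \cite{jt}, the latter with bounds of the form $\exp(\log^{O(1)}K)$. We do not use them. All the constants coming from \cite{bgt} are absorbed into $n_0(K)$, which we do not estimate. The rest of our argument is effective, so any effective form of Theorem \ref{thm:bgt} below makes $n_0(K)$ effective.
\end{remark*}

\subsection{Moderate growth}
A finite group $G=\langle S\rangle$ of diameter $\gamma$ has \emph{$(A,D)$-moderate growth}, in the sense of Diaconis and Saloff-Coste \cite{dsc}, if $|S^m|\ge A^{-1}(m/\gamma)^D|G|$ for $1\le m\le\gamma$. It was shown in \cite{bt} that a large diameter implies moderate growth, with ineffective parameters. We can make these explicit once $\gamma$ is large.

\begin{corollary}[Explicit moderate growth]
Let $0<\eps\le\frac12$. If $\gamma\ge(|G|/|S|)^\eps$ and $\gamma$ is large in terms of $\eps$, then $G$ has $(A,D)$-moderate growth with $D=O(\eps^{-2})$ and $A=\exp(O(\eps^{-2}\log\eps^{-1}))$.
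\end{corollary}
\begin{proof}
By the pigeonhole principle, \eqref{eq:doubling} holds with $K=e^{O(1/\eps)}$ for some $n\in[\gamma^{1/4},\gamma^{1/2}]$. For $m\ge\gamma^{1/2}$, apply Theorem \ref{thm:main} with $c=\gamma/m$. For smaller $m$ we have $|S^m|\ge|S|\ge\gamma^{-1/\eps}|G|\ge(m/\gamma)^{2/\eps}|G|$.
\end{proof}

\subsection{Outline of the argument}
We map a subgroup of finite index to a nilpotent Lie group containing a central torus of codimension at most $d$. There we compare balls with convex bodies, losing a linear factor $(2d)^{O(d)}$. Modulo the torus, this factor is lost in at most $d$ directions, which accounts for the constant in Theorem \ref{thm:main}.

The dimension of the torus is not under explicit control, so the torus cannot be treated in this way. Instead we show that dilating by $2$ in the torus costs only $K^{O(1)}$, and that $O(d\log2d)$ such dilations fill it.

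Section \ref{sec:convex} contains the convex geometry. In Section \ref{sec:approx} we apply the structure theory of approximate groups, and in Section \ref{sec:model} we construct the Lie group. Section \ref{sec:torus} treats the torus and completes the proof of Theorem \ref{thm:main}. Proposition \ref{prop:sharp} is proved in Section \ref{sec:example}.

All translates are left translates. Implied constants are absolute unless a subscript indicates otherwise.

\section{Convex bodies in nilpotent Lie algebras}\label{sec:convex}

Let $\fl$ be a finite-dimensional real Lie algebra, nilpotent of step at most $s\ge1$. The Baker--Campbell--Hausdorff formula defines a group law $*$ on $\fl$, and powers of subsets of $\fl$ refer to this law. The $k$th power of an element $Y$ is $kY$, conjugation by $Y$ is $\Ad(Y)=e^{\ad Y}$, and Lebesgue measure is a Haar measure.

\begin{definition}
Let $\Sigma$ be a finite symmetric set generating the Lie algebra $\fl$. For $t>0$, let $\Theta(t)$ be the convex hull of the vectors $t^kb$, where $k\ge1$ and $b$ is a Lie monomial of length $k$ in elements of $\Sigma$, bracketed in any way. We write $\|\cdot\|_t$ for the norm with unit ball $\Theta(t)$.
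\end{definition}

For $X\in\Sigma$, $Y,Z\in\fl$ and $a\ge1$ we have
\begin{equation}\label{eq:theta}
\|X\|_t\le1/t,\qquad\|[Y,Z]\|_t\le\|Y\|_t\|Z\|_t,\qquad a\Theta(t)\subset\Theta(at)\subset a^s\Theta(t).
\end{equation}
A quotient map of Lie algebras sends $\Theta(t)$ onto the body defined by the image of $\Sigma$.

\begin{lemma}[Products]\label{lem:bch}
Let $Y_1,\ldots,Y_j\in\fl$ and $\sigma=\sum\|Y_i\|_t$. Then
\[
\Big\|Y_1*\cdots*Y_j-\sum Y_i\Big\|_t\le\sum_{k=2}^s(3\sigma)^k.
\]
If $\sigma\le\frac1{18}$, the right-hand side is at most $18\sigma^2$, and $\|Y_1*\cdots*Y_j\|_t\le2\sigma$.
\end{lemma}
\begin{proof}
By Dynkin's formula and \eqref{eq:theta}, the norm of the term of degree $k$ in $Y_1*\cdots*Y_j$ is at most the coefficient of $z^k$ in $\sum_{i\ge1}(e^{\sigma z}-1)^i/i$. This series has non-negative coefficients, and its value at $z=1/(3\sigma)$ is less than $1$.
\end{proof}

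\begin{lemma}[Volumes]\label{lem:vol}
If $h=\dim\fl$ and $a\ge1$, then $\vol\Theta(at)\le h!\,a^{1+h(h-1)/2}\vol\Theta(t)$.
\end{lemma}
\begin{proof}
Let $D(t)$ be the largest absolute value of the determinant of $h$ of the vectors $t^kb$. The body $\Theta(t)$ contains the cross-polytope spanned by a maximising family, and by Cramer's rule it lies in the corresponding parallelepiped. Thus $2^hD(t)/h!\le\vol\Theta(t)\le2^hD(t)$.

The lower central series satisfies $\dim\fl_k\le\max(h-k,0)$ for $k\ge2$. The total length of any basis of monomials is therefore at most $\sum_k\dim\fl_k\le1+h(h-1)/2$. Hence $D(at)\le a^{1+h(h-1)/2}D(t)$.
\end{proof}

Comparisons between balls and boxes of commutators are classical; see \cite{guivarch,nsw,bg}. We need one whose constant is explicit, and is independent of both $|\Sigma|$ and $\dim\fl/[\fl,\fl]$.

\begin{prop}[Explicit ball-box theorem]\label{prop:ballbox}
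Let $p\ge\dim[\fl,\fl]$ be a positive integer, and put
\[
\mu=(128ps^3)^s,\qquad\eta=\frac{2^{-s}}{1000\mu^2}.
\]
There is $t_0$, depending only on $p$, $s$ and $\dim\fl$, such that $\eta\Theta(t)\subset\Sigma^t*\Theta(t_0)$ for all $t>0$.
\end{prop}
\begin{proof}
By iteration, it suffices to show that for $t\ge t_0$ we have
\begin{equation}\label{eq:newton}
\eta\Theta(t)\subset\Sigma^{t/2}*\eta\Theta(t/2).
\end{equation}
Put $\ell=\lfloor t/(8ps)\rfloor$. Taking $t_0$ large, we may assume that $\ell\ge\max(2s^2,t/(16ps))$.

We first express brackets in terms of conjugates. Let $f$ be a real polynomial of degree at most $s$, and let $M=\max_{[0,\ell]}|f|$. Markov's inequality gives $|f'|\le2s^2M/\ell\le M$ on $[0,\ell]$. Hence $M\le2\max_{a=0,\ldots,\ell}|f(a)|$, and $|f'(0)|\le(4s^2/\ell)\max_a|f(a)|$. By duality, there are reals $c_a$, independent of $f$, such that
\[
f'(0)=\sum_{a=0}^\ell c_af(a),\qquad\sum|c_a|\le\frac{4s^2}\ell\le\frac{64ps^3}t,\qquad\sum c_a=0.
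\]
In particular, $\ad X=\sum c_a\Ad(aX)$ for every $X$.

By the Jacobi identity, a monomial $b$ of length $k\in[2,s]$ is a signed sum of at most $2^{k-1}$ monomials $\ad X_k\cdots\ad X_2(X_1)$ with $X_i\in\Sigma$. Substitute the formula above for each $\ad X_i$. The coefficients in each resulting expansion sum to zero, so
\[
t^kb\in\mu t\cdot\operatorname{conv}\{\Ad(g)X-X:\ X\in\Sigma,\ g\in\Sigma^{s\ell}\}.
\]
Note that the vectors $\Ad(g)X-X$ lie in $[\fl,\fl]$.

Now let $Y\in\eta\Theta(t)$ and $N=\dim\fl$. By Carath\'eodory's argument, a non-negative combination of vectors can be rewritten using linearly independent ones, without increasing the sum of the coefficients. Thus
\[
Y=\sum_{i=1}^Na_iX_i+\sum_{i=1}^pb_i(\Ad(g_i)X_i'-X_i'),
\]
where $X_i,X_i'\in\Sigma$ and $g_i\in\Sigma^{s\ell}$, and where $a_i,b_i\ge0$ satisfy $\sum a_i\le\eta t$ and $\sum b_i\le\mu\eta t$. Let $w$ be the product of all the elements
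\[
\lfloor a_i\rfloor X_i,\qquad\lfloor b_i\rfloor\Ad(g_i)X_i',\qquad-\lfloor b_i\rfloor X_i'.
\]
It is a word in $\Sigma$ of length at most $3\mu\eta t+2ps\ell\le t/2$.

Each $\Ad(g_i)$ has operator norm at most $e^{s\ell/t}\le2$ with respect to $\|\cdot\|_t$. Hence $(-w)*Y$ is a product of elements whose norms add up to at most $5\mu\eta$. The sum of these elements consists of rounding errors, and has norm at most $(N+3p)/t$. Lemma \ref{lem:bch} gives
\[
\|(-w)*Y\|_t\le(N+3p)/t+450\mu^2\eta^2\le2^{-s}\eta
\]
if $t_0$ is large enough. Since $2^{-s}\Theta(t)\subset\Theta(t/2)$, this proves \eqref{eq:newton}.
\end{proof}

\subsection{Nilprogressions}
Suppose that $u_1,\ldots,u_r$ generate an $s$-step nilpotent group and that $L_1,\ldots,L_r$ are positive integers. The \emph{nilprogression} $P^*(u;L)$, of rank $r$ and step $s$, consists of the words in which $u_i^{\pm1}$ occurs at most $L_i$ times for each $i$.

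Now let $\ff$ be the free $s$-step nilpotent Lie algebra on $u_1,\ldots,u_r$. The subgroup $F$ generated by the $u_i$ is free $s$-step nilpotent. Write $B_L$ for the body $\Theta(1)$ defined by $\Sigma=\{0,\pm L_iu_i\}$. The next lemma is a form of the equivalence between nilprogressions and nilboxes \cite{bg,tointon}.

\begin{lemma}\label{lem:nilprog}
There is an integer $C=C(r,s)$ with the following properties.
\begin{enumerate}
\item $P^*(u;L)\subset CB_L$.
\item $F\cap aB_L\subset P^*(u;L)^{O_{r,s}(a)}$ for every $a\in\N$.
\item If every $L_i\ge C$, then $F\cap(2C)^{-s}B_L\subset P^*(u;L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $B_L$, and allow implied constants to depend on $r$ and $s$. Part (1) follows from Lemma \ref{lem:bch} with $\sigma\le r$. We claim that
\begin{equation}\label{eq:lattice}
F\cap B_L\subset P^*(u;CL).
\end{equation}
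Applying this to $aL$ and cutting words into pieces gives (2). Applying it to $\lfloor L/C\rfloor$ gives (3).

Let $c_1,\ldots,c_N$ be the basic group commutators in order of increasing weight, let $\chi_i$ be their weight vectors, and write $L^\chi=\prod_jL_j^{\chi(j)}$. The corresponding Lie monomials $\bar c_i$ form a basis of $\ff$. The automorphism $u_j\mapsto L_ju_j$ shows that $\|\sum y_i\bar c_i\|$ is comparable to $\max|y_i|/L^{\chi_i}$. Moreover, $c_i-\bar c_i$ is a combination of longer monomials whose weight vectors dominate $\chi_i$. Hence $\|c_i\|=O(L^{-\chi_i})$.

Write $g\in F\cap B_L$ as $l_1c_1*\cdots*l_Nc_N$ with $l_i\in\Z$, and put $g_i=l_ic_i*\cdots*l_Nc_N$. The $\bar c_i$-coordinate of $g_i$ is $l_i$. So if $\|g_i\|=O(1)$, then $l_i=O(L^{\chi_i})$, and $\|g_{i+1}\|=O(1)$ by Lemma \ref{lem:bch}. By induction, $l_i=O(L^{\chi_i})$ for all $i$.

By \cite[Proposition C.1]{tointon}, a product of this form with $|l_i|\le L^{\chi_i}$ lies in $P^*(u;L)^{O(1)}$. Applying this to a bounded multiple of $L$ proves \eqref{eq:lattice}.
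\end{proof}

\section{Approximate groups}\label{sec:approx}

A \emph{$K$-approximate group} is a finite symmetric set $U$ such that $U^2$ is covered by $K$ translates of $U$. If $\Gamma$ is a subgroup, then each set $xU\cap\Gamma$ lies in one translate of $U^2\cap\Gamma$. In particular, $U^2\cap\Gamma$ is a $K^3$-approximate group.

We use Ruzsa's covering lemma: if $|AB|\le K|B|$, then $A\subset XBB^{-1}$ for some $X\subset A$ with $|X|\le K$. It shows, for instance, that $A^2$ is a $K$-approximate group if $A$ is symmetric and $|A^5|\le K|A|$. We also need the following three results, in which $K\ge2$.

\begin{theorem}[Small doubling]\label{thm:doubling}
Suppose that \eqref{eq:doubling} holds.
\begin{enumerate}
\item \textup{(Tao \cite{tao.product}; see \cite[Theorem 2.5.6]{book}.)} There is a $K^{O(1)}$-approximate group $U\subset S^{2n}$ such that $S^n$ is covered by $K^2$ translates of $U$.
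\item \textup{(Tessera--Tointon \cite{tt.tripling}.)} If $n\ge2K^2$, then $|S^{jn}|\le O_{K,j}(1)|S^n|$ for every $j\in\N$.
\end{enumerate}
\end{theorem}

If $H$ is a normal subgroup of $\Gamma$ and $P\subset\Gamma/H$, we write $HP$ for the preimage of $P$ in $\Gamma$.

\begin{theorem}[Breuillard--Green--Tao {\cite[Theorem 2.10]{bgt}}]\label{thm:bgt}
Let $U$ be a $K$-approximate group. There are a finite subgroup $H$ and a nilprogression $P=P^*(u;L)$ in the normaliser of $H$ modulo $H$, of rank and step $O_K(1)$, such that $HP\subset U^4$ and $|HP|\gg_K|U|$. Moreover, for some $C=O_K(1)$, we have $|P|\le C\prod(2L_i+1)$, and the elements $u_1^{l_1}\cdots u_r^{l_r}$ with $|l_i|\le L_i/C$ are distinct.
\end{theorem}

\begin{theorem}[Tointon \cite{tointon}]\label{thm:tointon}
Let $Z$ be a $K$-approximate group generating an $s$-step nilpotent group $\Gamma$. There are a finite normal subgroup $H$ of $\Gamma$ and a nilprogression $P\subset\Gamma/H$ of rank $O_{K,s}(1)$ such that $Z\subset HP\subset Z^{O_{K,s}(1)}$.
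\end{theorem}

We prove Theorem \ref{thm:main} in the following stronger form.

\begin{theorem}[Covering form]\label{thm:cover}
Under the hypotheses of Theorem \ref{thm:main}, there is a set $U$ as in Theorem \ref{thm:doubling} (1) such that, for all integers $m\ge n$ and reals $c\ge1$, the ball $S^{cm}$ is covered by $(2d)^{O(d^2)}c^Q$ translates of $US^m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:cover}]
If $m\ge3n$, cover $S^{cm}$ by translates of $US^{m-2n}\subset S^m$. Otherwise cover it by translates of $US^n$. By symmetry, $S^n$ is covered by $K^2$ sets of the form $Ux$, so $|US^n|\le K^2|U^2|\le K^{O(1)}|S^m|$. In both cases the ratio of the radii is at most $3c$, and $3^QK^{O(1)}=2^{O(d^2)}$.
\end{proof}

The conclusion of Theorem \ref{thm:cover} passes to homomorphic images. We may therefore replace $G=\langle S\rangle$ by the group with generators $S$ whose relators are the words of length at most $4n$ that are trivial in $G$. This changes neither $|S^n|$ nor $|S^{2n}|$. Truncated presentations play a similar role in \cite{tt.balls}.

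\emph{Until the end of Section \ref{sec:torus}, we assume that $G$ has such a presentation, that \eqref{eq:doubling} holds, and that $n$ is sufficiently large in terms of $K$. We fix $U$ as in Theorem \ref{thm:doubling} (1).}

For a subgroup $\Gamma$ of index $q$ in $G$, we write $S_0=S^{3q}\cap\Gamma$.

\begin{lemma}[Subgroups of finite index]\label{lem:rs}
For $j\in\N$ we have $S^{jq}\subset S_0^jS^q$ and $S^{jq}\cap\Gamma\subset S_0^j$. If $n\ge q^2$ and $H\subset S^{9n}$ is a normal subgroup of $\Gamma$, then $\Gamma/H$ has a presentation on $S_0$ with relators of length at most $10n/q$.
\end{lemma}
\begin{proof}
Take a Schreier transversal $X\subset S^{q-1}$ for $G/\Gamma$, and write $\bar g\in X$ for the representative of $g\Gamma$. The cocycle $\alpha(g,x)=\overline{gx}^{-1}gx$ maps $S^q\times X$ into $S_0$. Hence $S^{jq}\subset XS_0^j$, which gives both inclusions.

By the Reidemeister--Schreier theorem, $\Gamma$ is presented on the generators $\alpha(g,x)$, $g\in S$, by relators of length one together with the rewritten relators of $G$. The latter have length at most $4n$, and each of their subwords of length at most $q$ represents an element of $S_0$.

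Adjoin all elements of $S_0$ as generators, using relators of length at most $3q+1$. Add all valid relations of length three among them. The rewritten relators can now be shortened to length $\lceil4n/q\rceil$. Finally, $H\subset S_0^{\lceil9n/q\rceil}$.
\end{proof}

We next place $S_0$ inside a progression that is very small compared with $S^n$. The device of intersecting conjugates comes from \cite[\S5]{bgt}.

\begin{prop}[A small progression containing the generators]\label{prop:small}
There is a subgroup $\Gamma$ of index $q=O_K(1)$ in $G$ with the following property. Let $R\in\N$, and suppose that $n$ is large in terms of $K$ and $R$. Then there are a finite normal subgroup $H$ of $\Gamma$ and a nilprogression $P\subset\Gamma/H$ such that
\[
S_0\subset HP,\qquad(HP)^R\subset S^{n/4}U^4.
\]
The rank and step of $P$ are $O_K(1)$, independently of $R$.
\end{prop}
\begin{proof}
Theorem \ref{thm:bgt} gives $H_0P_0\subset U^4$, with $P_0=P^*(u;L)$. Discard the generators whose side lengths are below a suitable constant $O_K(1)$, so that Lemma \ref{lem:nilprog} (3) applies to those remaining. By the last sentence of Theorem \ref{thm:bgt}, we still have $|H_0P_0|\gg_K|U|\gg_K|S^n|$.

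Put $A_0=(H_0P_0)^2$ and $\Gamma=\langle A_0\rangle$. By Theorem \ref{thm:doubling} (2) and Ruzsa's lemma, $S^{3n}$ is covered by $O_K(1)$ translates of $A_0$, and $S^n\subset XA_0$ with $1\in X\subset S^n$ and $|X|=O_K(1)$. The sets $S^j\Gamma$ increase strictly until they fill $G$, and $n>|X|$. Hence $q=[G:\Gamma]\le|X|$.

Map the free nilpotent group $F$ on the $u_i$ onto $\Gamma/H_0$. Let $E(\eps)$ be the preimage in $\Gamma$ of the image of $F\cap\eps B_L$. For some $C_0=O_K(1)$ with $C_0\ge1$, and for all $\eps\le\frac12$, the following hold.
\begin{enumerate}
\item[(a)] $E(\eps)^j\subset U^4$ whenever $j\eps\le1/C_0$.
\item[(b)] $a^{-1}E(\eps)a\subset E(C_0\eps)$ for all $a\in A_0$.
\item[(c)] $S^{3n}$ splits into at most $\eps^{-C_0}$ classes, such that $g^{-1}g'\in E(\eps)$ for any $g,g'$ in one class.
\end{enumerate}
Indeed, (a) follows from Lemmas \ref{lem:bch} and \ref{lem:nilprog} (3). The elements of $A_0$ lift to $O_K(1)B_L$, and with \eqref{eq:theta} this gives (b). On $O_K(1)B_L$ the map $(Y,Z)\mapsto(-Y)*Z$ is $O_K(1)$-Lipschitz for the norm with unit ball $B_L$. Since $\dim\ff=O_K(1)$, cutting this set into pieces of small diameter gives (c).

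Let $J\ge25$ be an integer, and put
\[
\eps=\frac1{C_0^2J},\qquad W=\bigcap_{x\in X}xE(\eps)x^{-1},\qquad Z=S_0\cup W\subset\Gamma.
\]
Sort the elements $g\in S^n$ according to the classes in (c) that contain $x^{-1}gx$, for $x\in X$. Two elements sorted together satisfy $g^{-1}g'\in W$, so $|W|\ge J^{-O_K(1)}|S^n|$.

By (b), we have $g^{-1}Wg\subset E(C_0\eps)$ for all $g\in S^n$. Suppose that $n\ge12qJ$. Moving the letters from $S_0$ to the left and using (a), we obtain
\begin{equation}\label{eq:ZJ}
Z^JH_0\subset S_0^JE(C_0\eps)^J\subset S^{n/4}U^4.
\end{equation}
It follows that $|Z^J|\le|S^{9n}|\le J^{O_K(1)}|Z|$. By the pigeonhole principle, $|Z^{5j}|\le O_K(1)|Z^j|$ for some $j\le\sqrt J$. Thus $Z^{2j}$ is an $O_K(1)$-approximate group, and it generates $\Gamma$.

Theorem \ref{thm:tointon}, applied in $\Gamma/H_0$, now gives $H$ and $P$ with $Z\subset HP\subset Z^{O_K(\sqrt J)}H_0$. Taking $J$ large in terms of $K$ and $R$, we conclude by \eqref{eq:ZJ}.
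\end{proof}

\section{A Lie model for the ball}\label{sec:model}

\subsection{A Brunn--Minkowski inequality}
The next lemma is a discrete version of the Brunn--Minkowski inequality for nilpotent groups, proved by the usual Pr\'ekopa--Leindler induction. Compare \cite{lm} for the continuous setting and \cite{gt} for $\Z^h$.

\begin{lemma}\label{lem:bm}
Let $\Gamma=\Gamma_0>\cdots>\Gamma_h$ be normal subgroups of a subgroup $\Gamma\le G$. Suppose that each $\Gamma_i/\Gamma_{i+1}$ embeds in $\R$, and that each $\Gamma_i\setminus\Gamma_{i+1}$ contains an element $z_i\in S^k$. Then
\[
|S^{2n}|\ge2^h\Big(|S^n|-\frac{hk}n|S^{2n}|\Big).
\]
\end{lemma}
\begin{proof}
If $f,g,w\ge0$ are finitely supported functions on $\R$ with $w(x+y)\ge\sqrt{f(x)g(y)}$, then
\begin{equation}\label{eq:pl}
\sum w\ge2\Big(\sum f-\max f\Big)^{1/2}\Big(\sum g\Big)^{1/2}.
\end{equation}
To see this, normalise so that $\max f=\max g=1$. For $0<t\le1$ we have $|\{w\ge t\}|\ge|\{f\ge t\}|+|\{g\ge t\}|-1$. Integrate over $t$ and apply the inequality of arithmetic and geometric means.

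Put $A=S^n$. For a left coset $c$ of $\Gamma_h$ in $G$, let $f(c)=|A\cap c|$. For a left coset $c$ of $\Gamma_i$ with $i<h$, let $f(c)=\sum f(c')-\max f(c')$, where $c'$ ranges over the left cosets of $\Gamma_{i+1}$ in $c$. We claim that
\[
|(A\cap c)(A\cap e)|\ge2^{h-i}\sqrt{f(c)\,|A\cap e|}
\]
for all cosets $c=x\Gamma_i$ and $e=\Gamma_iy$. This is clear for $i=h$. For $\alpha,\beta\in\Gamma_i/\Gamma_{i+1}$, the product of the cosets $x\alpha$ and $\beta y$ is $x\alpha\beta y$. Hence the claim for $i$ follows from the claim for $i+1$ and \eqref{eq:pl}.

Choose a right coset $e$ of $\Gamma$ maximising $|A\cap e|$. Since $A$ is symmetric, $|A\cap e|\ge|A\cap c|\ge f(c)$ for every $c\in G/\Gamma$. The sets $ce$ are disjoint, so $|A^2|\ge2^h\sum_{G/\Gamma}f$.

Finally, $\sum_{G/\Gamma_{i+1}}f-\sum_{G/\Gamma_i}f\le|A_i|$ for a set $A_i\subset A$ that meets at most one left coset of $\Gamma_{i+1}$ in each left coset of $\Gamma_i$. The sets $A_iz_i^j$ with $0\le j\le n/k$ are disjoint subsets of $A^2$. Thus $|A_i|\le k|A^2|/n$, and summing over $i$ completes the proof.
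\end{proof}

\subsection{Construction of the model}
Let $\Gamma$ and $q$ be as in Proposition \ref{prop:small}. Put $\rho=n/(12q)$, so that $S_0^\rho\subset S^{n/4}$. Lie models of balls in which the relations at the current scale are central appear in \cite{tao.growth,tt.balls}. The feature we need here is that $\eta$ and the exponents below are explicit.

\begin{prop}[Lie model]\label{prop:model}
There are a nilpotent Lie algebra $\fl$ with a finite symmetric generating set $\Sigma$, a central subspace $\ft$ of codimension at most $d$, a lattice $\Delta\subset\ft$, and a homomorphism $\psi:\Gamma\to\fl/\Delta$ with the following properties. Here $\eta=(2d)^{-O(d)}\le10^{-3}$ and $t_0=O_K(1)$.
\begin{enumerate}
\item $\psi(S_0)$ is the image of $\Sigma$.
\item $\Delta$ is generated by $\Delta\cap\Sigma^{120\rho}$.
\item $\eta\Theta(t)\subset\Sigma^t*\Theta(t_0)$ for all $t>0$.
\item If $\psi(\gamma)$ lies in the image of $\Theta(t_0)$, then $\gamma\in S^{n/2}U^4$.
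\end{enumerate}
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:small} with a value $R=O_K(1)$ to be chosen at the end. No implied constant in this proof depends on $R$. Write $P=P^*(u;L)$, and let $\pi:F\to\Gamma/H$ be the natural map from the free nilpotent group $F\subset\ff$.

Lift the image of $S_0$ to a symmetric subset $\tilde\Sigma$ of the nilprogression $P^*(u;L)\subset F$. Let $\tilde\Gamma$ be the group and $\fm$ the Lie algebra generated by $\tilde\Sigma$. Write $\tilde\Theta(t)\subset\fm$ for the associated bodies.

By Lemma \ref{lem:rs}, the kernel $\Lambda$ of $\pi$ on $\tilde\Gamma$ is normally generated by $\mathcal R=\Lambda\cap\tilde\Sigma^{120\rho}$. Let $\fk_0$ be the ideal of $\fm$ generated by $\mathcal R$, and let $\fk_{i+1}=[\fm,\fk_i]$. Put
\[
\fl=\fm/\fk_1,\qquad\ft=\fk_0/\fk_1,
\]
and let $\Sigma$ and $\Delta$ be the images of $\tilde\Sigma$ and $\Lambda$ in $\fl$.

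The subspace $\ft$ is central. It is spanned by the image of $\mathcal R$, and this image generates $\Delta$. All these objects are rational with respect to the basis of basic monomials in $\ff$, so $\Delta$ is a lattice in $\ft$. Define $\psi$ to be the composite
\[
\Gamma\to\Gamma/H\cong\tilde\Gamma/\Lambda\to\fl/\Delta.
\]
Then (1) and (2) hold.

Let $h=\dim\fl/\ft=O_K(1)$, and let $\phi:\Gamma\to\fl/\ft$ be induced by $\psi$. Choose iterated group commutators $z_0,\ldots,z_{h-1}$ of elements of $S_0$, in order of increasing weight, whose images form a basis adapted to the lower central series of $\fl/\ft$. Let $\Gamma_i$ be the preimage of the span of $\phi(z_i),\ldots,\phi(z_{h-1})$. Lemma \ref{lem:bm} applies with $k=O_K(1)$ and gives $2^h\le K+O_K(1/n)$. Since $K<2^{d+1}$ and $n$ is large, we have $h\le d$.

It follows that $\fl$ has step at most $d+1$. Also $\dim[\fl,\fl]\le d^2$, because the bracket factors through $\fl/\ft$. Proposition \ref{prop:ballbox} now gives (3).

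It remains to prove (4). We first claim that every $Z\in\fk_1$ can be written as
\begin{equation}\label{eq:k1}
Z=Z'*\lambda,\qquad\lambda\in\Lambda,\quad\|Z'\|_\rho=O_K(1/\rho),
\end{equation}
where the norm is that of $\fm$. For $i\ge1$, consider the group commutators $(X_1,(\ldots,(X_i,Y)\ldots))$ with $X_j\in\tilde\Sigma$ and $Y\in\mathcal R$. They lie in $\Lambda\cap\fk_i$. Modulo $\fk_{i+1}$ they agree with the corresponding Lie brackets, so they span $\fk_i/\fk_{i+1}$. Their norms are $O_K(1/\rho)$, since $\|Y\|_\rho=O_K(1)$ and every term in their expansions involves $X_1$.

Choose a basis of $\fk_i/\fk_{i+1}$ from among these commutators, and split coordinates into integer and fractional parts. This writes any element of $\fk_i$ as $Z_i*Z''*\lambda_i$, with $\|Z_i\|_\rho=O_K(1/\rho)$, $Z''\in\fk_{i+1}$ and $\lambda_i\in\Lambda$. Iterating proves \eqref{eq:k1}.

Now let $\gamma$ be as in (4). Then $\gamma H$ has a lift in $\tilde\Gamma\cap(\tilde\Theta(t_0)*\fk_1)$. By \eqref{eq:k1}, it has a lift $g\in\tilde\Gamma$ with $\|g\|_\rho=O_K(1/\rho)$. Since $\dim\fm=O_K(1)$ and $\rho$ is large, Proposition \ref{prop:ballbox} applied to $\fm$ gives
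\[
g\in\tilde\Sigma^\rho*\big(F\cap\tilde\Theta(t_1)\big)
\]
for some $t_1=O_K(1)$. Lemma \ref{lem:nilprog} (1) and \eqref{eq:theta} show that $\tilde\Theta(t_1)\subset O_K(1)B_L$. By Lemma \ref{lem:nilprog} (2), we may choose $R$ so that $F\cap\tilde\Theta(t_1)\subset P^*(u;L)^R$. Then $\gamma\in S_0^\rho(HP)^R\subset S^{n/2}U^4$.
\end{proof}

\section{The central torus and the proof of the main theorem}\label{sec:torus}

We keep the notation of Proposition \ref{prop:model}, and write the group $\fl/\Delta$ multiplicatively. Let $N(a)$ be the image in this group of $a\Theta(\rho)$, and put
\[
T=\ft/\Delta,\qquad T(a)=T\cap N(a),\qquad V=\psi(U^2\cap\Gamma),\qquad A(\eps)=T\cap V^2N(\eps).
\]
The set $V$ is a $K_1$-approximate group, with $K_1=K^{O(1)}$. For $\eps\le\frac1{36}$ we have $N(\eps)^2\subset N(4\eps)$. If $z=vx$ and $z'=v'x'$ are central, then $v$ commutes with $x$, and $v'$ with $x'$. Consequently
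\begin{equation}\label{eq:central}
zz'=vv'\,x'x,\qquad z'^{-1}z=v'^{-1}v\,xx'^{-1}.
\end{equation}

The proof of the next result borrows two ideas from additive combinatorics. The first is Bukh's observation \cite{bukh} that dilating a set of doubling $K$ by $\lambda$ costs only $K^{O(\log\lambda)}$. The second is Ruzsa's argument \cite{ruzsa} for groups of bounded exponent.

\begin{prop}[Covering the torus]\label{prop:torus}
The torus $T$ is covered by $(2d)^{O(d^2)}$ translates of $A(\eps)$, for some $\eps=O_K(1/n)$.
\end{prop}
\begin{proof}
By \eqref{eq:central}, for small $\eps$ each set $T\cap yVN(\eps)$ lies in a single translate of $A(4\eps)$. Also $A(\eps)^2\subset V^4N(4\eps)$. Hence $A(\eps)^2$ is covered by $K_1^3$ translates of $A(16\eps)$.

By parts (1) and (3) of Proposition \ref{prop:model}, we have $T(\eta)\subset\psi(S_0^\rho)N(t_0/\rho)$. The set $S_0^\rho\subset S^n\cap\Gamma$ is covered by $K^2$ translates of $U^2\cap\Gamma$. So $T(\eta)$ is covered by $K^2$ translates of $A(\eps_0)$, where $\eps_0=4t_0/\rho$. The endomorphism $z\mapsto z^2$ of $T$ maps $T(a)$ onto $T(2a)$. It follows by induction that
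\begin{equation}\label{eq:dilate}
T(2^j\eta)\text{ is covered by }K^2K_1^{3j}\text{ translates of }A(16^j\eps_0).
\end{equation}
We use this only for $j=O(d\log2d)$, in which range $16^j\eps_0=O_K(1/n)$ is small. Since $K=2^{O(d)}$, it now suffices to show that $T=T(a)$ for some $a=(2d)^{O(d)}$.

Lemma \ref{lem:rs} gives $V^2\subset\psi(S^{8n}\cap\Gamma)\subset\psi(S_0^{100\rho})$. Recall that $\fl$ has step at most $d+1$. By Lemma \ref{lem:bch}, there is a power $\lambda$ of $5$, with $1/\eta\le\lambda\le(2d)^{O(d)}$, such that
\[
A(1)\subset T(\lambda),\qquad\Sigma^{120\rho}\subset\lambda\Theta(\rho).
\]
By \eqref{eq:dilate}, Haar measure on $T$ satisfies $\vol T(\lambda^2)\le K^{O(\log\lambda)}\vol T(\lambda)$. The pigeonhole principle gives $\nu\in[\lambda,\lambda^2]$ such that
\[
\vol T(5\nu)\le K_2\vol T(\nu),\qquad K_2=K^{O(1)}.
\]

Let $T_2=\frac12\Delta/\Delta$ be the $2$-torsion subgroup of $T$. By Proposition \ref{prop:model} (2), it is generated by $B=T_2\cap T(2\nu)$. Choose $Y\subset B^2$ maximal such that the sets $yT(\nu)$ are disjoint. Then $|Y|\le K_2$ and $B^2\subset YB$, so $T_2=\langle Y\rangle B$. Every element of $\langle Y\rangle$ is a product of distinct elements of $Y$. Therefore $T_2\subset T(b)$, where $b=6K_2\nu$.

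Writing $\Omega=\ft\cap\Theta(\rho)$, we have shown that $\frac12\Delta\subset\Delta+b\Omega$. By induction,
\[
2^{-j}\Delta\subset\Delta+(1+\tfrac12+\cdots+2^{1-j})\,b\,\Omega\subset\Delta+2b\Omega
\]
for all $j\ge1$. The last set is closed, and the sets $2^{-j}\Delta$ have dense union in $\ft$. Hence $T=T(2b)$, and $2b=(2d)^{O(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $t=m/(12q)\ge\rho$, $j=\lceil cm/q\rceil\le24ct$ and $\delta=\eta/100$. Let $\phi:\Gamma\to\fl/\ft$ be induced by $\psi$, and let $\bar\Theta(t)$ be the image of $\Theta(t)$ in $\fl/\ft$.

Choose a maximal family of elements $g_i\in S_0^j$ for which the sets $\phi(g_i)*\delta\bar\Theta(t)$ are disjoint. By Lemma \ref{lem:bch}, these sets lie in $\bar\Theta(2000ct)$. By Lemma \ref{lem:vol}, their number is at most
\[
\delta^{-d}\,d!\,(2000c)^Q=(2d)^{O(d^2)}c^Q.
\]
By maximality, each $g\in S_0^j$ satisfies $\phi(g)\in\phi(g_i)*4\delta\bar\Theta(t)$ for some $i$. Proposition \ref{prop:torus} then lets us write
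\[
\psi(g)=\psi(g_i)\,y\,\tau z,
\]
where $y$ is in the image of $4\delta\Theta(t)$, $z\in A(\eps)$, and $\tau$ lies in a fixed subset of $T$ of size $(2d)^{O(d^2)}$. Partition $S_0^j$ according to the pair $(i,\tau)$. There are at most $(2d)^{O(d^2)}c^Q$ classes.

Let $g$ and $g'$ lie in the same class, so that $\psi(g'^{-1}g)=y'^{-1}y\,z'^{-1}z$. By \eqref{eq:central} and centrality, $z'^{-1}z=vx=xv$ with $v\in V^4$ and $x\in N(4\eps)$. Since $t\ge\rho$ and $4\eps\le\delta$, Lemma \ref{lem:bch} puts $y'^{-1}yx$ in the image of $\eta\Theta(t)$. Parts (1), (3) and (4) of Proposition \ref{prop:model} now give
\[
g'^{-1}g\in S_0^t\cdot S^{n/2}U^4\cdot U^8\subset S^{3m/4}U^{12}.
\]
Exchanging $g$ and $g'$ and taking inverses, we see that each class lies in one translate of $U^{12}S^{3m/4}$.

Finally, $S^{cm}\subset S_0^jS^q$ by Lemma \ref{lem:rs}, and $q\le m/4$. So $S^{cm}$ is covered by $(2d)^{O(d^2)}c^Q$ translates of $U^{12}S^m$. The theorem follows, since $U^{12}$ is covered by $K^{O(1)}$ translates of $U$.
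\end{proof}

\section{An example and a question}\label{sec:example}

Tao \cite{tao.growth} observed that the Heisenberg group has generating sets whose growth is cubic for a long time before it becomes quartic. We use the same idea in a filiform group.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $G=\Z^{d-1}\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and acts by $e_i\mapsto e_i+e_{i+1}$, with $e_d=0$. For a large integer $M$, let $\Omega=\{v\in\R^{d-1}:|v_i|\le M^i\}$ and $B=\Omega\cap\Z^{d-1}$. Put
\[
S=\{\tau^av,\ v\tau^a:\ |a|\le1,\ v\in B\}.
\]
For fixed $a$, the action of $\tau^a$ differs from the identity by $O_{a,d}(1/M)$ in the norm with unit ball $\Omega$. Thus, for fixed $j$ and $|a|\le j$, the set $\{v:\tau^av\in S^j\}$ lies in $(j+o(1))\Omega$ and contains the integer points of $(j-o(1))\Omega$, as $M\to\infty$. Hence
\[
|S^j|=(1+o(1))(2j+1)j^{d-1}|B|.
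\]
In particular, $|S^{2n}|/|S^n|$ tends to $2^{d-1}(4n+1)/(2n+1)<2^d\le K$. The limit of $|S^{2n+1}|/|S^n|$ is less than $2K$ if $n$ is large. We fix $M$ large enough for the required inequalities to hold.

By the formula of Bass and Guivarc'h \cite{bass,guivarch}, $G$ has growth degree $1+(1+2+\cdots+(d-1))=Q$. So $|S^m|/m^Q$ is bounded above and below by positive constants. This forces $\limsup_m|S^{cm}|/|S^m|\ge c^Q$.
\end{proof}

The gap in Corollary \ref{cor:theta} arises because the constant $\eta$ in Proposition \ref{prop:model} is $(2d)^{-O(d)}$ rather than $2^{-O(d)}$. This affects both the volume count modulo the torus and the number of dilations in \eqref{eq:dilate}. When $c\ge2d$, Theorem \ref{thm:main} gives $|S^{cm}|\le c^{O(\log^2K)}|S^m|$, which is optimal up to the implied constant. What remains open is the case of small $c$.

\bigskip

\noindent\emph{Question.} Under the hypotheses of Theorem \ref{thm:main}, is $|S^{2m}|\le\exp(O(\log^2K))|S^m|$ for all $m\ge n$?

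\end{document}
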